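\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\title[Short proofs for card guessing with partial feedback]{Card guessing with partial feedback: short proofs of the extremal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A player guesses, in order, the cards of a shuffled deck with $m$ copies of each of $n$ labels, and hears only ``yes'' or ``no'' after each guess. Let $P^-_{m,n}$ and $P^+_{m,n}$ be the least and greatest expected numbers of correct guesses. Luo recently settled two conjectures of Diaconis, Graham, and Spiro by showing that $m-P^-_{m,n}\le3m^{3/4}$ for $n\ge m$ and that $P^+_{m,n}\le m\sum_{k=1}^n1/k!$. We give short, elementary, self-contained proofs of both results. The first is obtained in the stronger form
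\[
 |P^\pm_{m,n}-m|\le5\sqrt m\qquad(m,n\ge1),
\]
which answers a question of Luo and confirms a conjecture of Nie. The factorial bound comes from a direct count. The square-root bound comes from one further observation: whatever the feedback, the conditional probability that a given card is still in the deck never increases.
\end{abstract}
\maketitle

\section{Introduction}
A deck holds $m$ cards of each of $n$ labels, in uniformly random order. Before each card is dealt face down, a player names a label, and is then told whether the card has that label. A player who ignores these answers is right $m$ times on average. How much can be gained, or deliberately lost, by listening to them?

Let $P^-_{m,n}$ and $P^+_{m,n}$ be the least and greatest expected scores over all strategies. Optimal strategies are unknown in general, so estimates for these quantities have to cover every strategy at once. Diaconis, Graham, and Spiro~\cite[Conjectures~1 and~2]{DGS} conjectured that $P^-_{m,n}=m-o(m)$ when $n$ is large in terms of $m$, and that $\limsup_{n\to\infty}P^+_{m,n}\le(e-1)m$. Both conjectures were proved by Luo~\cite[Theorems~1.1 and~1.2]{Luo}. We give simpler proofs of Luo's two theorems. For the minimum expectation, the simpler argument also gives the right order of magnitude.

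\subsection{Main results}
The first theorem bounds the effect of feedback in both directions, with no relation assumed between $m$ and $n$.
\begin{theorem}[Square-root bound for the extremal expectations]\label{thm:lower}
For all $m,n\ge1$,
\begin{equation}\label{eq:sqrt}
 m-5\sqrt m\le P^-_{m,n}\le m\le P^+_{m,n}\le m+5\sqrt m.
\end{equation}
Consequently,
\begin{equation}\label{eq:luo}
 0\le m-P^-_{m,n}\le3m^{3/4}
 \qquad\text{and}\qquad
 \lim_{m\to\infty}\ \sup_{n\ge1}\left|\frac{P^-_{m,n}}m-1\right|=0.
\end{equation}
\end{theorem}
Restricted to $n\ge m$, the statements in~\eqref{eq:luo} are~\cite[Theorem~1.1]{Luo}. The next theorem is~\cite[Theorem~1.2]{Luo}, and it is the better upper bound when $m$ is small.
\begin{theorem}[Luo's linear bound for the maximum expectation]\label{thm:upper}
For all $m,n\ge1$,
\begin{equation}\label{eq:upper}
 \frac{P^+_{m,n}}m\le\sum_{k=1}^n\frac1{k!}<e-1.
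\end{equation}
The first inequality is an equality if $m=1$ or $n=1$, and $\sup_{m,n\ge1}P^+_{m,n}/m=e-1$.
\end{theorem}

\subsection{Relation to earlier estimates and proofs}
Diaconis and Graham~\cite[Theorem~5]{DG} found an optimal strategy for $m=1$ and showed that $P^+_{1,n}=\sum_{k=1}^n1/k!$. For $n$ large in terms of $m$, Diaconis, Graham, He, and Spiro~\cite[Theorem~1.3]{DGHS} obtained $P^+_{m,n}=m+O(m^{3/4}\log^{1/4}m)$. Nie~\cite[Theorem~1.3]{Nie} improved this to
\[
 P^+_{m,n}\le m+500\sqrt m\qquad(n\ge1200\sqrt m)
\]
and conjectured that the condition on $n$ can be dropped. Luo~\cite[Question~5.2]{Luo} asked whether $m-P^-_{m,n}=O(\sqrt m)$ for $n\ge m$. Inequality~\eqref{eq:sqrt} settles both points. Its order cannot be improved, since $|P^\pm_{m,n}-m|\ge\sqrt m/40$ for $n\ge8m$ by~\cite[Theorem~1]{DGS}. None of these results is used in our proofs.

Luo proves Theorem~\ref{thm:upper} by splitting the deck into $m$ decks of distinct cards, fixing all but one, constructing an induced strategy on the remaining one, and invoking the optimality theorem of Diaconis and Graham. We keep Luo's splitting and conditioning. A one-paragraph count replaces both the induced strategy and the optimality theorem.

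The larger simplification concerns the minimum. The proof in~\cite{Luo} compares the conditional success probability with an explicit ratio. The comparison degrades near the end of the deck, so the game is truncated. A normalized score deviation for each label is then split into a martingale and a drift, the pieces are recombined with random weights, and the truncation point is optimized. We work with the conditional distribution itself, which is already a martingale, and these steps disappear.

\subsection{Ideas of the two proofs}
Regard the deck as $m$ suits of $n$ distinct cards, and fix the cards outside one suit. If we specify which rounds of that suit are successes, we can replay the game and read off the cards in those rounds. Counting the possible specifications gives Theorem~\ref{thm:upper}. It also shows that each single guess is correct with probability at most $e/n$.

For Theorem~\ref{thm:lower}, we show that no answer can make a given card more likely to be still in the deck. It follows that the two possible answers in a round lead to conditional distributions for the next label at Euclidean distance at most $\sqrt2/L$, where $L$ cards remain. Since ``yes'' has probability at most $e/n$, the martingale has an increment of variance $O(1/(nL^2))$. Its distance from the uniform distribution is therefore $O(1/\sqrt{nL})$ on average, and summing over $L\le mn$ gives $O(\sqrt m)$.

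The monotonicity is proved by exchanging two matchings along an alternating path. This is a standard device; see Heilmann and Lieb~\cite{HL} and Krattenthaler~\cite{Kra}. The inequality it gives is a form of the known negative correlation between unmatched vertices on one side of a bipartite graph; see M\'esz\'aros~\cite{Mes} for stronger results of this kind. Two other ingredients have precedents in card guessing. The last card stands in for the next card in~\cite[Section~3.2]{DGHS}, and second moments summed over all labels are used to control adaptive guesses in~\cite{Nie} and~\cite{Luo}.

Section~\ref{sec:model} fixes notation, Section~\ref{sec:maximum} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:minimum} proves Theorem~\ref{thm:lower}. Section~\ref{sec:questions} records what these arguments leave open.

\section{Model and strategies}\label{sec:model}
Put $N=mn$ and $[n]=\{1,\ldots,n\}$. We distinguish all the cards: a card is a pair $(r,i)\in[m]\times[n]$, with \emph{suit} $r$ and \emph{label} $i$. Let $Z_1,\ldots,Z_N$ be a uniformly random ordering of the cards, and let $X_t$ be the label of $Z_t$. Every word with $m$ copies of each label arises from $(m!)^n$ orderings, so this is the usual shuffled deck. The player never sees the suits.

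In round $t$ the player guesses $G_t\in[n]$ and receives the answer $Y_t=\ind\{G_t=X_t\}$. The score is $S=Y_1+\cdots+Y_N$. A strategy specifies $G_t$ as a function of $Y_1,\ldots,Y_{t-1}$ and of a random seed independent of the deck. The infimum and supremum of $\E S$ over all strategies are $P^-_{m,n}$ and $P^+_{m,n}$. A constant guess scores $m$, so
\begin{equation}\label{eq:trivial}
 0\le P^-_{m,n}\le m\le P^+_{m,n}.
\end{equation}
By conditioning on the seed, it is enough to bound $\E S$ for deterministic strategies, and we fix one from now on. Thus $G_t$ is determined by $\F_{t-1}$, where $\F_t=\sigma(Y_1,\ldots,Y_t)$.

\section{Maximum expectation}\label{sec:maximum}
We bound the probability of a success at the $j$th card dealt from a given suit. The sum of these bounds over $j$ gives Theorem~\ref{thm:upper}, and the largest of them gives an estimate needed in Section~\ref{sec:minimum}.

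\subsection{Counting within one suit}
Fix a suit $r$, and let $\Pp'$ denote probability conditional on the position of each card outside that suit. The suit then occupies known positions $t_1<\cdots<t_n$, and its $n!$ orders are equally likely.
\begin{lemma}\label{lem:count}
For every $j\in[n]$,
\begin{equation}\label{eq:count}
 \Pp'(Y_{t_j}=1)\le\sum_{k=1}^n\binom{j-1}{k-1}\frac{(n-k)!}{n!}.
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be one of the $\binom{j-1}{k-1}$ subsets of $\{t_1,\ldots,t_j\}$ that have size $k$ and contain $t_j$. Consider the orders of the suit for which the successes among $t_1,\ldots,t_j$ occur exactly at $K$. All these orders produce the same guesses and answers through round $t_j$, by induction on the round. Indeed, each guess is determined by the earlier answers. Its answer is then determined by $K$ if the position belongs to suit $r$, and by the fixed card in that position otherwise.

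At each position of $K$ the card has suit $r$ and the label guessed there. These $k$ cards are therefore determined by $K$, which leaves at most $(n-k)!$ orders. Summing over $K$ proves~\eqref{eq:count}.
\end{proof}

\subsection{The total score and a single round}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sum~\eqref{eq:count} over $j$, using $\sum_{j=1}^n\binom{j-1}{k-1}=\binom nk$. The expected number of successes on each suit is at most
\[
 \sum_{k=1}^n\binom nk\frac{(n-k)!}{n!}=\sum_{k=1}^n\frac1{k!}<e-1,
\]
and adding the $m$ suits gives~\eqref{eq:upper}.

If $n=1$, every guess is correct and equality holds. If $m=1$, use the strategy of~\cite{DG}: guess $1$ until it is correct, then $2$, and so on. It scores at least $k$ whenever the labels $1,\ldots,k$ appear in increasing order, which has probability $1/k!$. Hence $P^+_{1,n}\ge\sum_{k=1}^n1/k!$, and equality holds again. Letting $n\to\infty$ gives the supremum.
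\end{proof}

\begin{corollary}\label{cor:round}
For every round $t$, we have $\E Y_t\le e/n$.
\end{corollary}
\begin{proof}
The right side of~\eqref{eq:count} is largest at $j=n$, where it equals $\frac1n\sum_{k=1}^n1/(k-1)!\le e/n$. The conditioning in $\Pp'$ determines whether $Z_t$ has suit $r$. Therefore $\Pp(Y_t=1\mid Z_t\text{ has suit }r)\le e/n$ for every $r$.
\end{proof}

\section{Minimum expectation}\label{sec:minimum}
We first prove the monotonicity described in the introduction. It bounds the increments of the conditional distribution of the next label, and adding up these increments gives both sides of~\eqref{eq:sqrt}.

\subsection{Feedback never makes a card more likely to remain}
Let $R_t=\{Z_{t+1},\ldots,Z_N\}$ be the set of cards left after round $t$.
\begin{lemma}\label{lem:monotone}
For every card $c$ and every $1\le t\le N$,
\[
 \Pp(c\in R_t\mid\F_t)\le\Pp(c\in R_{t-1}\mid\F_{t-1}).
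\]
\end{lemma}
\begin{proof}
Fix answers $y_1,\ldots,y_t$ of positive probability. They determine the first $t$ guesses. Let $A_u$ be the set of cards that give the answer $y_u$ to the $u$th guess. For $s\le t$, induction on the round shows that the first $s$ answers are $y_1,\ldots,y_s$ exactly when $Z_u\in A_u$ for all $u\le s$. Given these $s$ answers, $(Z_1,\ldots,Z_s)$ is thus uniform on the set $W_s$ of sequences of distinct cards in $A_1\times\cdots\times A_s$. Let $V_s\subseteq W_s$ consist of the sequences that omit $c$. The claim is that $|V_t|/|W_t|\le|V_{t-1}|/|W_{t-1}|$, so it suffices to give an injection
\[
 V_t\times W_{t-1}\longrightarrow W_t\times V_{t-1}.
\]

Take $(a,b)\in V_t\times W_{t-1}$. Starting from $c_0=c$, apply the map $b_u\mapsto a_u$ for as long as the current card occurs in $b$. This map is injective and $c_0$ is not in its image, so no card is visited twice. The chain $c_0,c_1,\ldots$ therefore stops at some $c_k$, with $k\ge0$, that is absent from $b$:
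\[
 \begin{array}{c|cccc}
 \text{position}&u_1&u_2&\cdots&u_k\\ \hline
 b&c_0&c_1&\cdots&c_{k-1}\\
 a&c_1&c_2&\cdots&c_k
 \end{array}
\]
Exchange the entries of $a$ and $b$ at $u_1,\ldots,u_k$, and call the result $(a',b')$. If $k=0$, nothing changes. Otherwise the set of cards in $a$ loses $c_k$ and gains $c$, while that of $b$ loses $c$ and gains $c_k$. In both cases $a'$ and $b'$ have no repeated cards, $b'$ omits $c$, and $a'$ omits $c_k$. The entries at position $u$ still lie in $A_u$, so $(a',b')\in W_t\times V_{t-1}$.

To recover $(a,b)$, start from $c$ and apply $a'_u\mapsto b'_u$. This chain passes through $u_1,\ldots,u_k$ and stops at $c_k$, so it identifies the exchanged positions.
\end{proof}

\subsection{The martingale of conditional distributions}
For $0\le t<N$, define a probability vector $\pi_t$ on $[n]$ by
\[
 \pi_t(i)=\Pp(X_N=i\mid\F_t).
\]
Then $(\pi_t)$ is a martingale and $\pi_0=(1/n,\ldots,1/n)$. Given $Z_1,\ldots,Z_t$, the remaining cards are in uniformly random order. Hence
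\begin{equation}\label{eq:pi}
 \pi_t(i)=\Pp(X_{t+1}=i\mid\F_t)
 =\frac1{N-t}\sum_{r=1}^m\Pp\bigl((r,i)\in R_t\mid\F_t\bigr).
\end{equation}
Let $\|\cdot\|$ denote the Euclidean norm.
\begin{lemma}\label{lem:step}
For $1\le t<N$,
\[
 \E\|\pi_t-\pi_{t-1}\|^2\le\frac{2\,\E Y_t}{(N-t)^2}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:pi} and Lemma~\ref{lem:monotone}, the entries of
\[
 \nu=(N-t+1)\pi_{t-1}-(N-t)\pi_t
\]
are nonnegative. They sum to $1$, so $\nu$ is a probability vector.

Condition on $\F_{t-1}$, which fixes $\pi_{t-1}$, and let $p=\E(Y_t\mid\F_{t-1})$. If $p\in\{0,1\}$, then $\pi_t=\pi_{t-1}$. Otherwise let $\pi^{(y)}$ and $\nu^{(y)}$ be the values of $\pi_t$ and $\nu$ when $Y_t=y$. Since $\pi_{t-1}=p\pi^{(1)}+(1-p)\pi^{(0)}$,
\[
 \pi_t-\pi_{t-1}=(Y_t-p)\bigl(\pi^{(1)}-\pi^{(0)}\bigr)
 =(Y_t-p)\,\frac{\nu^{(0)}-\nu^{(1)}}{N-t}.
\]
Two probability vectors have squared distance at most $2$, and $(Y_t-p)^2$ has conditional mean $p(1-p)\le p$. In all cases, then, $\E(\|\pi_t-\pi_{t-1}\|^2\mid\F_{t-1})\le2p/(N-t)^2$. Now take expectations.
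\end{proof}

\subsection{Summing over the rounds}
We use twice the fact that a convex function satisfies $f(k)\le\int_{k-1/2}^{k+1/2}f(x)\,dx$.
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $0\le t<N$. Martingale increments are orthogonal, so Lemma~\ref{lem:step} and Corollary~\ref{cor:round} give
\[
 \E\|\pi_t-\pi_0\|^2\le\frac{2e}n\sum_{k\ge N-t}\frac1{k^2}
 \le\frac{2e}{n\,(N-t-\frac12)}.
\]
By~\eqref{eq:pi}, the next guess is correct with conditional probability $\pi_t(G_{t+1})$. Whichever label is guessed, this differs from $1/n$ by at most $\|\pi_t-\pi_0\|$. Since $N/n=m$, the Cauchy--Schwarz inequality yields
\[
 |\E S-m|\le\sum_{t=0}^{N-1}\E\|\pi_t-\pi_0\|
 \le\sqrt{\frac{2e}n}\,\sum_{t=0}^{N-1}\frac1{\sqrt{N-t-\frac12}}
 \le\sqrt{\frac{2e}n}\int_0^N\frac{dx}{\sqrt x}
 =\sqrt{8em}.
\]
As $8e<25$, this and~\eqref{eq:trivial} prove~\eqref{eq:sqrt}.

Finally, $m-P^-_{m,n}$ is nonnegative and is at most both $m$ and $5\sqrt m$. It is therefore at most their geometric mean $\sqrt5\,m^{3/4}<3m^{3/4}$. This bound does not involve $n$, and dividing it by $m$ gives the uniform limit in~\eqref{eq:luo}.
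\end{proof}

\section{Further questions}\label{sec:questions}
Theorem~\ref{thm:lower} and~\cite[Theorem~1]{DGS} show that, for $n\ge8m$, the largest gain and the largest loss from yes/no feedback both have order $\sqrt m$. Our argument does not identify the constants. For two labels the gain is asymptotic to $\frac12\sqrt{\pi m}$ by the work of Blackwell and Hodges~\cite{BH}, so the best constant in~\eqref{eq:sqrt} lies between $\sqrt\pi/2$ and $\sqrt{8e}$.
\begin{question}
Do $(P^+_{m,n}-m)/\sqrt m$ and $(m-P^-_{m,n})/\sqrt m$ converge as $m$ and $n$ both tend to infinity? If they do, are the two limits equal?
\end{question}
For fixed $m\ge2$, Luo~\cite[Question~5.1]{Luo} asks whether $P^+_{m,n}$ converges as $n\to\infty$. The proofs above do not address that question.

\end{document}
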